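\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newcommand\oh{{\mathbf 0}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bx{{\mathbf x}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cat{{}^\frown}
\newcommand\res{\mathord{\upharpoonright}}

\begin{document}

\title{On strong minimal pairs and the extensions of a diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if two computably enumerable Turing degrees $\ba\nleq\bb$ have an
infimum, then $\ba$ bounds an infinite uniformly c.e.\ sequence which is
independent over~$\bb$. Hence there is no strong minimal pair over any c.e.\
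degree, and every minimal pair extends to an embedding of every countable
bounded poset in which its meet is still~$0$.
\end{abstract}

\maketitle

\section{Introduction}

The decision problem for the $\forall\exists$-theory of the computably
enumerable (c.e.)\ Turing degrees amounts to a problem about finite partial
orders. Barmpalias, Cai, Lempp and Slaman~\cite{BCLS15} consider it in the
following form, in which the least and greatest elements are to be sent
to~$\oh$ and~$\oh'$.

\begin{qu}[Extendibility Question]\label{qu:ext}
Given finite bounded posets $\cP\subseteq\cQ_0,\dots,\cQ_{n-1}$, does each
embedding of~$\cP$ into the c.e.\ degrees extend to at least one of
the~$\cQ_i$?
\end{qu}

Slaman and Soare~\cite{SS01} solved the case $n=1$. An extension may be blocked
by a meet or a join, or else by \emph{saturation}, whose simplest instance is
the following.

\begin{thm}[Slaman, Soare~\cite{SS01}]\label{th:ss}
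There are incomparable c.e.\ degrees $\ba$ and~$\bb$ such that every c.e.\
degree $\bx\le\ba$ satisfies $\bx\le\bb$ or $\ba\le\bb\cup\bx$.
\end{thm}

Call such a pair \emph{saturated}. A \emph{strong minimal pair} is a saturated
pair with infimum~$\oh$. Zhao~\cite{Zh08} showed that in a strong minimal pair
$\bb$ cannot be low and $\ba$ cannot be high. The main theorem
of~\cite{BCLS15} asserts that a strong minimal pair exists. That assertion
turned out to be false.

\begin{thm}[Cai, Liu, Liu, Peng, Yang~\cite{CLLPY22}]\label{th:cllpy}
If $\ba\nleq\bb$ are c.e.\ degrees, then there is a nonzero c.e.\ degree
$\bx\le\ba$ with $\ba\nleq\bb\cup\bx$.
\end{thm}

We strengthen Theorem~\ref{th:cllpy} in two directions at once. The infimum
may be any c.e.\ degree, and the single degree~$\bx$ is replaced by an infinite
independent sequence. Write $X^{[i]}=X\cap\omega^{[i]}$, where
$\omega^{[i]}=\{\langle i,x\rangle: x\in\omega\}$, and
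$X^{[\ne i]}=X\setminus X^{[i]}$. We say that $X$ is \emph{independent
over}~$B$ if $X^{[i]}\nleq_T B\oplus X^{[\ne i]}$ for every~$i$.

\begin{main}
Let $A\nleq_T B$ be c.e.\ sets whose degrees have an infimum in the c.e.\
degrees. Then some c.e.\ set $X\le_T A$ is independent over~$B$.
\end{main}

Taking $\bx=\bc\cup\deg(X^{[0]})$, and noting that $\bb\cup\bx$ does not
compute $X^{[1]}$, we see that there is no strong minimal pair over any c.e.\
degree:

\begin{cor}\label{co:rel}
If $\ba\nleq\bb$ and $\ba\cap\bb=\bc$, then there is a c.e.\ degree~$\bx$ with
$\bc<\bx<\ba$ and $\bb<\bb\cup\bx<\bb\cup\ba$. In particular, no saturated
pair has an infimum.
\end{cor}

The case $\bc=\oh$ gives Theorem~\ref{th:cllpy}, which is trivial when $\ba$
and~$\bb$ have a nonzero common c.e.\ lower bound. Our proof does not use that
theorem. Note that merely relativizing it would produce a degree c.e.\
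in~$\bc$, rather than a c.e.\ degree. The case $\bc=\bb$ of
Corollary~\ref{co:rel} is the Sacks Density Theorem~\cite{Sa64}.

By Theorem~\ref{th:ss}, the hypothesis on the infimum cannot be dropped from
the Main Theorem. Nor can $B$ be allowed to be merely~$\Delta^0_2$, since
Lewis~\cite{Le07} built a minimal degree below~$\oh'$ which joins every nonzero
c.e.\ degree to~$\oh'$.

Independence is enough to determine all the extensions of a diamond.

\begin{thm}\label{th:diamond}
Let $\ba$ and $\bb$ be incomparable c.e.\ degrees with infimum~$\bc$. Let
$\cQ$ be a countable bounded poset containing $\cP=\{0,a,b,1\}$, where $a$
and~$b$ are incomparable.
\begin{enumerate}
\item The map $(0,a,b,1)\mapsto(\bc,\ba,\bb,\ba\cup\bb)$ extends to an
embedding of~$\cQ$ into the c.e.\ degrees if and only if $a$ and~$b$ have
meet~$0$ and join~$1$ in~$\cQ$.
\item If $\ba\cup\bb<\oh'$, then the map
$(0,a,b,1)\mapsto(\bc,\ba,\bb,\oh')$ extends to an embedding of~$\cQ$ into the
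c.e.\ degrees if and only if $a$ and~$b$ have meet~$0$ in~$\cQ$.
\end{enumerate}
\end{thm}

Minimal pairs exist by Lachlan~\cite{La66} and Yates~\cite{Ya66}, and by
Lachlan's Nondiamond Theorem~\cite{La66} none has join~$\oh'$. So all minimal
pairs admit exactly the same countable extensions. Moreover, every embedding
of~$\cP$ which is not a minimal pair extends to $\cP\cup\{x\}$ with $0<x<a,b$.
This settles a family of instances of Question~\ref{qu:ext}.

\begin{cor}\label{co:ext}
Let $\cP$ be as above and $\cQ_0=\cP\cup\{x\}$ with $0<x<a,b$. Then every
embedding of~$\cP$ extends to one of $\cQ_0,\dots,\cQ_{n-1}$ if and only if
$a$ and~$b$ have meet~$0$ in some~$\cQ_i$.
\end{cor}

The Nondiamond Theorem and the nonexistence of a strong minimal pair are two of
these instances. We do not answer Question~\ref{qu:ext} in full, even for
this~$\cP$, since we do not classify the pairs without an infimum. We also do
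not know whether our degrees can be made to join to~$\ba$:

\begin{qu}
If $\ba$ and $\bb$ form a minimal pair, are there c.e.\ degrees $\bx_0,\bx_1$
with $\bx_0\cup\bx_1=\ba$ and $\ba\nleq\bb\cup\bx_i$ for $i=0,1$?
\end{qu}

\section{Requirements and Priority Tree}

\subsection{List of requirements}
Fix $A$ and $B$ as in the Main Theorem, and an infinite c.e.\ set~$C$ whose
degree is their infimum. We build a list of c.e.\ sets computable from~$A$,
called \emph{candidates}, and show that at least one candidate~$X$ meets all
the requirements
\[
\cR_{\langle i,k\rangle}:\quad \Phi_k(B\oplus X^{[\ne i]})\ne X^{[i]}.
\]
Here $(\Phi_k)$ lists the Turing functionals. We write $\Delta_j$ for~$\Phi_j$
when the oracle is~$C$. A computation of use~$u$ queries only numbers
below~$u$ in each component of its oracle.

Let $c_0,c_1,\dots$ be a one-one computable enumeration of~$C$, and let
$C_s=\{c_0,\dots,c_s\}$. A stage~$s$ is \emph{true} if
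$C_s\res c_s=C\res c_s$. There are infinitely many true stages. They form a
set computable from~$C$, and hence from each of $A$ and~$B$.

\subsection{Discussion of the requirements in a historical context}
The closest earlier argument is that of~\cite{CLLPY22}, which uses three
families of candidates and which its authors describe as going beyond the usual
$\oh'''$-method. We take three ideas from it: a new candidate is introduced for
each possible failure of the first one; infinitely many outcomes are used to
locate a point of divergence; and a conflict between strategies for different
candidates is resolved in favor of whichever acts first. The parent and child
terminology comes from~\cite{BCLS15}. The treatment of true stages is the usual
one for infinite injury arguments; see~\cite{So87}.

The main difference from~\cite{CLLPY22} is that we have no noncomputability
requirements. Instead, the infimum is used to limit how often a strategy
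for~$\cR_e$ imposes permanent restraint. Two families of candidates then
suffice.

\subsection{Priority tree}
The priority tree is $\omega^{<\omega}$, with smaller outcomes to the left. We
write $\rho\subset\sigma$ if $\sigma$ properly extends~$\rho$. A node~$\alpha$
of length $2e$ is a \emph{parent node} and works for~$\cR_e$. The nodes
$\alpha\cat n$ are its \emph{children}. When $\alpha$ is understood and
$e=\langle i,k\rangle$, we use the letter~$i$ without further comment and write
$\Gamma$ for~$\Phi_k$.

The candidates are a set~$U$ and, for each parent node~$\gamma$, a
set~$V_\gamma$. Each candidate has its own copy of the tree. Unless we say
otherwise, the nodes under discussion lie on one copy, and $X$ is its
candidate.

\section{Overview of the Strategies and Their Conflicts}

This section is only motivation and is not used in the proofs.

\subsection{One parent node}
Suppose first that $C$ is computable. The child $\alpha\cat n$ picks a
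threshold~$p$ and a marker~$t$, and records a computation
$\Gamma(B\oplus X^{[\ne i]};t)=0$. We call this record a snapshot. If
$A\res p$ changes while the snapshot stands, we may enumerate~$t$ and restrain
the nodes below~$\alpha$. Either this diagonalizes, or $B$ destroys the
snapshot.

If $\Gamma$ is correct, the set~$Z$ of snapshots destroyed in this way is
computable from both $A$ and~$B$, so $Z=\Delta_j(C)$ for some~$j$. For each~$j$
we therefore have a strategy which attacks only snapshots~$z$ with
$\Delta_j(C;z)=0$. One uninjured attack finishes its work, as it either
diagonalizes or refutes $Z=\Delta_j(C)$. The strategy with the correct~$j$ can
do neither, so it never gets an opportunity. Thus $A\res p$ does not change
while a snapshot certified by $\Delta_j(C)$ stands.

\subsection{The conflict}
This does not yet make $A$ computable from~$B$. The nodes below $\alpha\cat n$
guess that its snapshots are destroyed infinitely often, so they cannot respect
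them. An enumeration below $\alpha\cat(n+1)$ may destroy the snapshot there.
This frees $A$ to permit an enumeration below $\alpha\cat n$, and so on. Such a
cascade needs no change in~$B$. However, it cannot skip a child, because the
thresholds below $\alpha\cat n$ are smaller than that of $\alpha\cat(n+1)$.

\subsection{The second candidate}
Suppose $U$ fails at~$\alpha$. We build $V_\alpha$ in the same way, with one
extra rule. A strategy for $V_\alpha$ with threshold~$g$ competes with the
nodes below $\alpha\cat g$ on the tree of~$U$, and whichever side acts first
stops the pending attacks of the other. This costs $U$ only finite injury at
each node, since the strategy for $V_\alpha$ acts once. It costs $V_\alpha$
only finite injury when $U$ fails at~$\alpha$, since $\alpha\cat g$ is then
visited finitely often. If $V_\alpha$ also fails, the two cascades cannot both
get through, and $B$ computes~$A$.

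\subsection{An arbitrary infimum}
In general a certification $\Delta_j(C;z)=0$ may later prove wrong. The
restraint imposed on its strength is then lifted, and postponed attacks go
ahead. The delay is harmless because $C\le_T A$. The outcomes of a child node
guess the last restraint on it which is never lifted. Finally, certifications
are accepted only when the relevant parent node is visited. Once a node is no
longer visited, $B$ can use~$C$ to sort out the finitely many certifications
below it.

\section{Construction}

\subsection{Snapshots, tickets and bans}
A number is \emph{fresh} if it exceeds the current stage and every number
mentioned so far, including the entries of the nodes visited. A child node
$\sigma=\alpha\cat n$ may have a \emph{threshold} $p(\sigma)$ and a
\emph{marker} $t(\sigma)\in\omega^{[i]}$, and it may hold one snapshot. To
\emph{initialize} $\sigma$ is to cancel all three.

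A \emph{snapshot} of~$\sigma$ is a coded tuple
$z=\langle\sigma,t,u,s\rangle$. It records that at stage~$s$ the marker was
$t<u$, and that $\Gamma(B\oplus X^{[\ne i]})$ agreed with $X^{[i]}$ on all
arguments $\le t$ by computations of use at most~$u$. We call $u$ its
\emph{length}. The node $\sigma$ \emph{holds}~$z$ until $\sigma$ is initialized
or one of $B\res u$ and $X^{[\ne i]}\res u$ changes. Changes in $X^{[i]}$ have
no effect on this.

A \emph{ticket at $\sigma$ for $z$} is a tuple $\langle z,j,r,w\rangle$ with
$j<n$. It is issued at stage~$r$ on the basis of a computation
$\Delta_j(C;z)[r]=0$ of use~$w$. Its \emph{owner} is $\alpha\cat j$. The ticket
is
\begin{itemize}
\item \emph{valid} at stage $s\ge r$ if $C_s\res w=C_r\res w$, and \emph{true}
if it is valid at all stages $s\ge r$;
\item \emph{permitted} at stage $s\ge r$ if $A_s\res p\ne A_r\res p$, where $p$
is the threshold of~$\sigma$ when the ticket is issued;
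\item \emph{live} until it is used, or it is voided, or $\sigma$ ceases to
hold~$z$.
\end{itemize}

Using a ticket at stage~$s$ creates a \emph{ban} with \emph{date}~$s$, which
\emph{covers} certain child nodes. The ban is valid, or true, exactly when the
ticket is. It is not affected by initialization. It \emph{bars} every node
$\rho\supseteq\tau\cat k$ such that $\tau$ is covered and $k<s$.

A child node is \emph{busy} if some ticket which it owns has been used since it
was last initialized, and that ticket is still valid. A ticket at~$\sigma$ is
\emph{ready} if it is live, valid and permitted, no valid ban bars~$\sigma$,
and its owner is not busy.

\subsection{Stage $s$}\

\emph{Step 1.} Pass to the approximations $A_s$, $B_s$ and~$C_s$.

\emph{Step 2.} As long as there is a ready ticket on any of the trees, choose
one whose node $\sigma=\alpha\cat n$ is as short as possible, breaking ties
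effectively. Let $\alpha\cat j$ be its owner and $X$ its candidate. We
\emph{use} the ticket as follows, and say that $\sigma$ \emph{acts}.
\begin{enumerate}
\item[(a)] Enumerate $t(\sigma)$ into~$X$, if it is not there already.
\item[(b)] Create a ban with date~$s$ which covers $\alpha\cat m$ for all
$m\ge j$. If $X=V_\gamma$, the ban also covers the node $\gamma\cat g$ on the
tree of~$U$, where $g=p(\alpha\cat j)$.
\item[(c)] Initialize every node which is to the right of~$\sigma$ or properly
extends~$\sigma$, \emph{except} the children of~$\alpha$.
\item[(d)] If $X=U$, then for each child node $\gamma\cat g\subset\sigma$,
\emph{void} all tickets on the tree of~$V_\gamma$ whose owner has
threshold~$g$.
\end{enumerate}
This step terminates, since there are finitely many tickets and each is used at
most once.

\emph{Step 3.} On the tree of~$U$, and on the trees of the first $s$ of
the~$V_\gamma$, carry out $s$ rounds of the following, starting with the root
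as~$\alpha$. Whenever a node is visited, all nodes to its right are at once
initialized.
\begin{enumerate}
\item[(a)] Visit~$\alpha$. Let $n$ be least such that $\alpha\cat n$ holds no
snapshot. For all $j<m<n$, if the snapshot~$z$ of $\alpha\cat m$ satisfies
$\Delta_j(C;z)[s]\mathord\downarrow=0$ with use $w\le c_s$, issue the ticket
$\langle z,j,s,w\rangle$.
\item[(b)] Visit $\sigma=\alpha\cat n$. If $p(\sigma)$ is undefined, choose it
fresh. Then, if $t(\sigma)$ is undefined or already in~$X$, choose it fresh
in~$\omega^{[i]}$. If $\Gamma(B\oplus X^{[\ne i]})$ now converges and agrees
with $X^{[i]}$ on all arguments $\le t(\sigma)$, take a snapshot whose length
is the maximum of $t(\sigma)+1$ and the uses of these computations.
\item[(c)] Among the valid bans covering~$\sigma$, consider those dated no
later than the previous visit to~$\sigma$. Let $k$ be their greatest date, or
$0$ if there are none or this is the first visit. The next round starts at
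$\sigma\cat k$.
\end{enumerate}

\section{Verification}

We first show that every candidate is computable from~$A$. We then show that a
candidate can fail only at a node of a special kind, and that such a node
restricts the changes in~$A$. Two such nodes together will compute $A$
from~$B$.

\subsection{Technical lemmas}

\begin{lem}[Parameters]\label{le:par}\
\begin{enumerate}
\item When $\alpha\cat m$ is initialized, so is $\alpha\cat n$ for every $n>m$.
Hence the owner of a live ticket has not been initialized, and has kept the
same threshold, since the ticket was issued.
\item If $\rho$ is to the left of~$\sigma$ and both have thresholds, then
$p(\rho)<p(\sigma)$.
\item If $\alpha\cat n$ holds a snapshot at the start of Step~3, then no
$\alpha\cat m$ with $m\le n$ is visited in that step.
\item A ban which covers~$\tau$ and has date greater than~$s$ bars every node
$\rho\supset\tau$ that was visited by stage~$s$.
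\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the two rules for initialization. For (2), the visit at
which $p(\rho)$ was chosen initialized~$\sigma$, so $p(\sigma)$ was chosen
later.

For (3), let $z$ be the snapshot. When $z$ was taken, each $\alpha\cat m$ with
$m<n$ held a snapshot. The visit at which that snapshot was taken initialized
$\alpha\cat n$, so its length is less than the marker of~$z$, and hence less
than the length of~$z$. By this and~(1), it is held for as long as $z$ is.

For (4), the outcome~$k$ chosen in Step~3(c) never exceeds the current stage.
\end{proof}

\begin{lem}[Injury to a snapshot]\label{le:inj}
Let $z$ be a snapshot of $\sigma=\alpha\cat n$ of length~$u$, and let $j<n$.
Suppose that after $z$ is taken, an action of~$\rho$ changes
$X^{[\ne i]}\res u$ or initializes~$\sigma$. Then either this action
initializes $\alpha\cat j$, or $\rho\supset\alpha\cat m$ for some~$m$ with
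$j\le m\le n$. If the action changes $X^{[\ne i]}\res u$, then $\rho$ was
visited before $z$ was taken.
\end{lem}

\begin{proof}
A marker below~$u$ must have been chosen before $z$ was taken, and the visit at
which $z$ was taken canceled all markers to the right of~$\sigma$. Also, the
markers of the children of~$\alpha$ lie in~$\omega^{[i]}$. So if the action
changes $X^{[\ne i]}\res u$, then $\rho$ is neither to the right of~$\sigma$
nor a child of~$\alpha$. The same holds if the action initializes~$\sigma$.

Thus $\rho$ is to the left of~$\alpha$, or $\rho\subset\alpha$, or
$\rho\supset\alpha\cat m$ for some $m\le n$. In the first two cases, and in the
third if $m<j$, Step~2(c) initializes $\alpha\cat j$.
\end{proof}

\begin{lem}[True stages]\label{le:true}
Let $s$ be a true stage.
\begin{enumerate}
\item Every ticket or ban which is valid at stage~$s$ is true.
\item A ticket which is permitted at stage~$s$ is not used after stage~$s$.
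\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ be the use in the ticket. If the ticket was issued before stage~$s$
and is still valid, then $w\le c_s$, since $c_s$ entered~$C$ at stage~$s$. If
it was issued at stage~$s$, then $w\le c_s$ by construction. So
$C_s\res w=C\res w$.

(2) The ticket was issued before stage~$s$, and it is not ready at the end of
Step~2. If it is not live or not valid, this is permanent. If its node is
barred by a valid ban, that ban is true by~(1). If its owner is busy, then
by~(1) the owner stays busy until it is initialized, and at that point the
ticket ceases to be live by Lemma~\ref{le:par}(1).
\end{proof}

\begin{lem}[Permitting]\label{le:perm}
Given~$x$, the set~$A$ computes a stage after which no ticket for a snapshot
with marker~$x$ is used. Hence every candidate is computable from~$A$.
\end{lem}

\begin{proof}
Since $C\le_T A$, we can find a true stage~$s$ with $A_s\res x=A\res x$. The
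threshold for such a ticket is less than~$x$. So if the ticket is ever
permitted, then it was issued before stage~$s$ and is permitted at stage~$s$.
Now apply Lemma~\ref{le:true}(2).
\end{proof}

\subsection{True path lemmas}
A node is \emph{settled} if nodes to its left are visited at only finitely many
stages. A parent node is \emph{critical} if it is settled, it is visited
infinitely often, no true ban bars it, and each of its children is visited only
finitely often. The children of a critical node are settled.

\begin{lem}[Finite injury]\label{le:fin}
A child node which receives only finitely many thresholds acts only finitely
often. A settled node is initialized only finitely often and acts only finitely
often.
\end{lem}

\begin{proof}
A ticket issued after $A$ has stopped changing below all the thresholds of its
node is never permitted. This gives the first claim.

Let $\rho$ be settled. Only finitely many nodes to its left are ever visited,
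each finitely often, so they act finitely often in total. The child nodes
$\tau\subset\rho$ are settled, and act finitely often by induction on length.
So $\rho$ is initialized finitely often and receives only finitely many
thresholds.
\end{proof}

\begin{lem}[True path]\label{le:path}
Each candidate is independent over~$B$ or has a critical node on its tree.
\end{lem}

\begin{proof}
Suppose there is no critical node. Let $\alpha$ be a parent node which is
settled, visited infinitely often, and barred by no true ban. The root is such
a node. We show that the requirement of~$\alpha$ is met, and that some
$\alpha\cat n\cat k$ has the same three properties. The lemma then follows by
induction.

Let $\sigma=\alpha\cat n$ be the leftmost child visited infinitely often. It is
settled, so by Lemma~\ref{le:fin} it has a final marker. If
$\Gamma(B\oplus X^{[\ne i]})=X^{[i]}$, then at a sufficiently late visit
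$\sigma$ takes a snapshot which it holds forever, and it is not visited again.
So the requirement is met.

Next, only finitely many true bans cover~$\sigma$. Indeed, while a node is not
initialized, at most one true ticket which it owns is used, since after that it
is busy. The bans from the same tree which cover~$\sigma$ come from the owners
$\alpha\cat j$ with $j\le n$. These are settled, so they are initialized
finitely often. If $X=U$, there may also be bans from owners with threshold~$n$
on the tree of~$V_\alpha$. But $n$ is chosen as a threshold at most once, and
initialization cancels it, so at most one of these bans is true.

Let $k$ be the greatest date of a true ban covering~$\sigma$, or $0$ if there
is none. At almost all visits, the outcome of~$\sigma$ is at least~$k$. There
are infinitely many pairs $s<s'$ of consecutive visits to~$\sigma$ with a true
stage in $(s,s']$. For such a pair, a ban with date at most~$s$ which is valid
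at~$s'$ was valid at that true stage, and so is true. Hence the outcome is
exactly~$k$ infinitely often. Thus $\sigma\cat k$ is settled and visited
infinitely often. By the choice of~$k$ and the hypothesis on~$\alpha$, no true
ban bars it.
\end{proof}

\subsection{Critical nodes and snapshots}

\begin{lem}[Permanent snapshots]\label{le:snap}
If $\alpha$ is critical, then each child of~$\alpha$ eventually holds one
snapshot forever, and $\Gamma(B\oplus X^{[\ne i]})=X^{[i]}$. No ticket for one
of these permanent snapshots is used.
\end{lem}

\begin{proof}
From some stage on, no $\alpha\cat m$ with $m\le n$ is visited. Then
$\alpha\cat n$ holds a snapshot at every later visit to~$\alpha$ and takes no
new one, so this snapshot is permanent. The computations in the permanent
snapshots are correct, and their markers and stages tend to infinity with~$n$.
This gives the equation.

The marker~$t$ of a snapshot is not in~$X$ when the snapshot is taken, so the
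value recorded at~$t$ is~$0$. For a permanent snapshot, the equation now gives
$t\notin X$.
\end{proof}

The next lemma is the only place where we use that $C$ computes every c.e.\ set
below both $A$ and~$B$.

\begin{lem}[The correct owner]\label{le:own}
If $\alpha$ is critical, then there is a number~$j$ such that
\begin{enumerate}
\item $\Delta_j(C;z)\mathord\downarrow=0$ for every permanent snapshot~$z$ of a
child of~$\alpha$; and
\item whenever a true ticket owned by $\alpha\cat j$ is used, $\alpha\cat j$ is
later initialized.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a snapshot of a child of~$\alpha$, with marker~$t$ and length~$u$.
If a ticket for~$z$ is used, then $t\in X^{[i]}$, although the value recorded
at~$t$ is~$0$. So by Lemma~\ref{le:snap}, one of $B\res u$ and
$X^{[\ne i]}\res u$ changes after $z$ is taken. Note that every use of a ticket
for~$z$ precedes the first such change. Let $Z$ be the c.e.\ set of those~$z$
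for which some ticket is used and the first such change is in~$B$.

We have $Z\le_T A$: by Lemma~\ref{le:perm}, $A$ decides whether a ticket
for~$z$ is used, and if so we wait for the first change. We also have
$Z\le_T B$: if $B\res u$ never changes after $z$ is taken, then $z\notin Z$,
and otherwise we decide by running the construction until it does. Hence
$Z=\Delta_j(C)$ for some~$j$, and (1) follows from Lemma~\ref{le:snap}.

For (2), suppose that a true ticket for~$z$ owned by $\alpha\cat j$ is used at
stage~$r$. Then $\Delta_j(C;z)=0$, so $z\notin Z$. Therefore a later action, by
some node~$\rho$, changes $X^{[\ne i]}\res u$. By Lemma~\ref{le:inj}, either
this action initializes $\alpha\cat j$, or $\rho\supset\alpha\cat m$ for some
$m\ge j$ and $\rho$ was visited before stage~$r$. In the second case, the true
ban created at stage~$r$ bars~$\rho$ by Lemma~\ref{le:par}(4), so $\rho$ cannot
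act.
\end{proof}

\subsection{Final verification}
Assume, for a contradiction, that no candidate is independent over~$B$. By
Lemma~\ref{le:path}, fix a critical node~$\alpha$ on the tree of~$U$ and a
critical node~$\beta$ on the tree of~$V_\alpha$. Let $j_\alpha$ and $j_\beta$
be given by Lemma~\ref{le:own}.

Tickets on the tree of~$U$ are never voided. Tickets owned by
$\beta\cat j_\beta$ are voided at only finitely many stages. Indeed, this node
receives finitely many thresholds~$g$. For each of them, $\alpha\cat g$ is
visited finitely often, so the nodes extending $\alpha\cat g$ act finitely
often in total. Fix~$s_0$ such that from stage~$s_0$ on, neither
$\alpha\cat j_\alpha$ nor $\beta\cat j_\beta$ is initialized, and no ticket
owned by either is voided.

Let $\delta\in\{\alpha,\beta\}$ and $n>j_\delta$. We say that $\delta\cat n$ is
\emph{secure at}~$s$ if $s\ge s_0$ is a true stage and, at the end of
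stage~$s$,
\begin{itemize}
\item $\delta\cat n$ holds a snapshot~$z$ whose length~$u$ satisfies
$B_s\res u=B\res u$; and
\item there is a live and valid ticket for~$z$ owned by $\delta\cat j_\delta$.
\end{itemize}
Since $C\le_T B$, this relation is computable from~$B$.

Each such $\delta\cat n$ is secure at all sufficiently large true stages. To
see this, let $z$ be its permanent snapshot. By Lemma~\ref{le:own}(1), and
since $c_s\to\infty$, a true ticket for~$z$ owned by $\delta\cat j_\delta$ is
issued at some visit to~$\delta$ after stage~$s_0$. This ticket is never voided
and, by Lemma~\ref{le:snap}, never used. So it stays live.

\begin{lem}[Secure nodes freeze $A$]\label{le:freeze}
Suppose that $\sigma=\delta\cat n$ is secure at~$s$, with threshold~$p$ at the
end of that stage. Then either $A\res p=A_s\res p$, or some ticket issued by
stage~$s$ at a node $\rho\supset\sigma$ is used after stage~$s$.
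\end{lem}

\begin{proof}
Write $j=j_\delta$. Let $z$ be the snapshot and $\theta$ the ticket which
witness security. By Lemma~\ref{le:true}(1), $\theta$ is true. Call a ticket
\emph{old} if it was issued by stage~$s$ at a node $\rho\supset\delta\cat m$
with $j\le m\le n$.

We first claim that after stage~$s$, the node $\sigma$ can lose~$z$ only
through the use of an old ticket. There is no change in~$B$ below the length
of~$z$. No node to the left of~$\delta$ is visited, as that would initialize
$\delta\cat j$. By Lemma~\ref{le:par}(3), no $\delta\cat m$ with $m\le n$ is
visited while $\sigma$ holds~$z$. So during this time no visit
initializes~$\sigma$, and no ticket is issued at a node properly extending such
a $\delta\cat m$. The claim now follows from Lemma~\ref{le:inj}.

Suppose that both alternatives of the lemma fail, and let $r>s$ be least with
$A_r\res p\ne A_s\res p$. An old ticket with $m=n$ is never used after
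stage~$s$, by assumption. An old ticket with $m<n$ which is live at the end of
stage~$s$ has threshold less than~$p$, by Lemma~\ref{le:par}(2). If it were
used at a stage strictly between $s$ and~$r$, it would already have been
permitted at stage~$s$, contrary to Lemma~\ref{le:true}(2). So $\sigma$ still
holds~$z$ at the start of Step~2 of stage~$r$. Also $\theta$ is still live
then, since it is not voided and, by Lemma~\ref{le:own}(2), is not used after
stage~$s$.

From stage~$r$ on, $\theta$ is permitted. We claim that from then on no old
ticket is used while $\theta$ is live. At any such moment, one of the following
holds.
\begin{itemize}
\item The ticket $\theta$ is ready. Then Step~2 does not choose an old ticket,
since the node of an old ticket is longer than~$\sigma$.
\item A valid ban bars~$\sigma$. Then it bars~$\delta$, and so it bars the node
of every old ticket.
\item The owner $\delta\cat j$ is busy. It was not busy at the end of
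stage~$s$, by Lemmas \ref{le:true}(1) and~\ref{le:own}(2). So the valid ticket
which makes it busy was used after stage~$s$. Its ban covers $\delta\cat m$ for
all $m\ge j$, and so bars the node of every old ticket by
Lemma~\ref{le:par}(4).
\end{itemize}
This proves the claim.

It follows that $\sigma$ holds~$z$ forever and that $\theta$ stays live
forever. Consider Step~2 of a true stage $r'\ge r$. Throughout this step, every
valid ticket or ban is true. So no valid ban bars~$\sigma$, as $\delta$ is
critical, and $\delta\cat j$ is not busy, by Lemma~\ref{le:own}(2). Hence
$\theta$ is ready when Step~2 ends, which is impossible.
\end{proof}

\begin{lem}[Computing $A$ from $B$]
$A\le_T B$.
\end{lem}

\begin{proof}
Given~$x$, let $m=\max\{x,j_\alpha,j_\beta\}+1$. Every threshold of a node
properly extending $\beta\cat m$ exceeds~$m$. Using~$B$, search for a stage~$s$
such that
\begin{enumerate}
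\item[(i)] $\beta\cat m$ is secure at~$s$; and
\item[(ii)] $\alpha\cat g$ is secure at~$s$ whenever $g$ is the threshold, at
the end of stage~$s$, of a node properly extending $\beta\cat m$.
\end{enumerate}
Since $\beta\cat m$ is visited finitely often, only finitely many~$g$ ever
occur in~(ii). So every sufficiently large true stage will do, and the search
halts. We show that $A\res x=A_s\res x$.

Suppose not. The threshold of $\beta\cat m$ exceeds~$x$. So by
Lemma~\ref{le:freeze}, some ticket~$\theta$, issued by stage~$s$ at a node
properly extending $\beta\cat m$, is used at a stage $r>s$. It is valid at
stage~$r$, hence at stage~$s$, and so it is true. Its owner also properly
extends $\beta\cat m$. By Lemma~\ref{le:par}(1), the owner has one and the same
threshold~$g$ from the issue of~$\theta$ to its use.

By (ii), $\alpha\cat g$ is secure at~$s$, and its threshold exceeds $g>x$. So
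by Lemma~\ref{le:freeze} again, some ticket~$\theta'$ on the tree of~$U$,
issued by stage~$s$ at a node $\rho\supset\alpha\cat g$, is used after
stage~$s$.

If $\theta'$ is used before~$\theta$, then Step~2(d) voids~$\theta$. If
$\theta$ is used before~$\theta'$, then Step~2(b) creates a true ban with date
$r>s$ which covers $\alpha\cat g$, and this ban bars~$\rho$ by
Lemma~\ref{le:par}(4). In either case the second ticket cannot be used, a
contradiction.
\end{proof}

This contradicts the hypothesis $A\nleq_T B$. So some candidate is independent
over~$B$, and it is computable from~$A$ by Lemma~\ref{le:perm}. The Main
Theorem is proved.

\section{Extensions of a Diamond}

For part (2) of Theorem~\ref{th:diamond} we need a routine combination of
Sacks's coding and preservation strategies (see~\cite{So87}), for which we
claim no novelty. Let $K$ be a complete c.e.\ set.

\begin{lem}[Independence with cone avoidance]\label{le:G}
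Let $D$ be an incomplete c.e.\ set, and let $(E_k,F_k)_{k\in\omega}$ be a
uniformly c.e.\ sequence with $E_k\nleq_T F_k$ for all~$k$. Then there is a
c.e.\ set~$G$, independent over~$D$, with $E_k\nleq_T F_k\oplus G$ for all~$k$.
\end{lem}

\begin{proof}
Each requirement has the form $\Phi(F\oplus H)\ne E$, where $(F,H,E)$ is either
$(D,G^{[\ne i]},G^{[i]})$ (the \emph{coding} case) or $(F_k,G,E_k)$. Assign the
$e$th requirement to the nodes $\alpha\in\omega^{<\omega}$ of length~$e$. Each
$\alpha\cat n$ may have a marker and a snapshot as before, the snapshot now
being lost when $F\res u$ or $H\res u$ changes.

At stage~$s$ we descend $s$ levels from the root, initializing all nodes to the
right of those visited. At~$\alpha$, in the coding case only, we first
enumerate into~$G$ the marker of each $\alpha\cat m$ with $m\in K_s$ that has
one. In both cases we then visit the first $\alpha\cat n$ without a snapshot.
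We give it a fresh marker~$t$ if it has none, chosen in $\omega^{[i]}$ in the
coding case. We take a snapshot if $\Phi(F\oplus H)$ agrees with~$E$ on all
arguments $\le t$, and continue from $\alpha\cat n$.

Let $\alpha$ be settled and visited infinitely often. If some $\alpha\cat n$ is
visited infinitely often, then the leftmost such node is settled, and the
requirement of~$\alpha$ is met as in Lemma~\ref{le:path}. So it suffices to
rule out the other case. In that case, as in Lemma~\ref{le:snap}, each
$\alpha\cat n$ has a permanent snapshot and $\Phi(F\oplus H)=E$.

Fix a stage after which no node to the left of~$\alpha$ is visited, and no
marker of such a node or of an initial segment of~$\alpha$ enters~$G$. Suppose
that at the end of a later stage~$s$, the node $\alpha\cat n$ holds a snapshot
of length~$u$ with $F_s\res u=F\res u$. Then this snapshot is permanent.
Indeed, markers to the right of $\alpha\cat n$ exceed~$u$, and the markers of
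the nodes $\alpha\cat m$ never enter~$H$. A marker of a node properly extending
$\alpha\cat m$, with $m\le n$, can enter only at a stage when $\alpha\cat m$ is
visited. As in Lemma~\ref{le:par}(3), there is no such stage while the snapshot
is held.

Thus $F$ computes the permanent snapshots, and hence~$E$. Outside the coding
case this is a contradiction. In the coding case, the final marker of
$\alpha\cat n$ is in~$E$ if and only if $n\in K$, so $K\le_T D$, again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diamond}]
The conditions are necessary because $\bc$ and $\ba\cup\bb$ are the meet and
the join of $\ba$ and~$\bb$.

For sufficiency, fix c.e.\ sets $A,B,C$ of degrees $\ba,\bb,\bc$. By the Main
Theorem, there are c.e.\ sets $X\le_T A$ independent over~$B$ and $Y\le_T B$
independent over~$A$. For computable~$S$, write
$X_S=\bigcup_{i\in S}X^{[i]}$, and similarly for other sets.

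The sets $\{q'\in\cQ:0<q'\le q\}$, for $q\in\cQ$, generate a countable Boolean
algebra. It embeds into the algebra of computable sets, since the latter has a
countable atomless subalgebra. So there are computable sets~$S_q$ such that
$q'\le q$ if and only if $S_{q'}\subseteq S_q$, and such that $S_0=\emptyset$
and $S_a\cap S_b=\emptyset$.

(1) Let $f(q)$ be the join of the degree of
\[
C\oplus X_{S_q\setminus S_b}\oplus Y_{S_q\setminus S_a}
\]
with $\ba$ if $q\ge a$, and with $\bb$ if $q\ge b$. Then $f$ preserves order
and extends the given map. Suppose that $q'\nleq q$, and pick
$i\in S_{q'}\setminus S_q$.

If $q\ngeq a$ and $i\notin S_b$, then $f(q')$ computes $X^{[i]}$, while $f(q)$
is computable from $B\oplus X^{[\ne i]}$. So $f(q')\nleq f(q)$. The same holds,
using~$Y$, if $q\ngeq b$ and $i\notin S_a$. One of these two cases always
applies. If $i\in S_a$, the first does, and if $i\in S_b$, the second does.
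Otherwise we use that $q\ne1$, so that $q$ is not above both $a$ and~$b$.

(2) Apply Lemma~\ref{le:G} to $D=A\oplus B$ and the pairs
$(X^{[i]},B\oplus X^{[\ne i]})$ and $(Y^{[i]},A\oplus Y^{[\ne i]})$ for
$i\in\omega$. Put $f'(1)=\oh'$, and for $q\ne1$ put
\[
f'(q)=f(q)\cup\deg\bigl(G_{S_q\setminus(S_a\cup S_b)}\bigr),
\]
with $f$ defined as in~(1). Again $f'$ preserves order and extends the given
map. Suppose that $q'\nleq q$, and pick $i\in S_{q'}\setminus S_q$.

If $i\in S_a$, then $f'(q')$ computes $X^{[i]}$, while $f'(q)$ is computable
from $B\oplus X^{[\ne i]}\oplus G$. The case $i\in S_b$ is symmetric. Otherwise
$f'(q')$ computes $G^{[i]}$, while $f'(q)$ is computable from
$D\oplus G^{[\ne i]}$. In each case $f'(q')\nleq f'(q)$.
\end{proof}

\end{document}
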